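\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Equivariant Cauchy functions and wind Finsler metrics]{On equivariant Cauchy temporal functions\\ and completeness of Finsler metrics\\ under arbitrary wind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caponio, Javaloyes and S\'anchez proved that a Randers metric $R$ has compact symmetrized balls iff its stationary spacetime is globally hyperbolic, iff some $R-df$ is complete. We obtain the general form of this theorem: a necessary and sufficient condition for a cone field with a proper Lie group of symmetries to admit an equivariant Cauchy temporal function. In particular:

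(1) For spacetimes: we determine which complete conformal Killing fields, of any causal character, are the time translation of a standard splitting, and which of a splitting by Cauchy hypersurfaces. Every globally hyperbolic domain of outer communications splits in the latter way.

(2) For Finsler geometry: the completeness theorem holds for wind Finslerian structures with arbitrarily strong wind, and the new structure can be taken bounded by a complete Riemannian metric.
\end{abstract}

\maketitle

\section{Introduction}

Each slicing of a stationary spacetime turns its causal cones into a Randers metric on the space of Killing orbits. Using this, Caponio, Javaloyes and S\'anchez \cite[Th. 4.3(b), 4.4, 5.10]{CJS} proved that three properties of a Randers metric $R$ on $S$ are equivalent:
\begin{itemize}
\item its symmetrized closed balls are compact;
\item the associated standard stationary spacetime $\R\times S$ is globally hyperbolic;
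\item some Randers metric $R-df$ is complete, that is, some standard splitting has Cauchy slices.
\end{itemize}

This theorem has two standing hypotheses: the Killing field $K$ is timelike, and a splitting is given in advance. Our aim is to remove both, and to replace the flow of $K$ by an arbitrary Lie group of symmetries.

\subsection{Previous results}
Matveev \cite{Ma1} extended the completeness theorem to all Finsler metrics. It is also known for Randers--Kropina metrics, which correspond to a causal $K$; see \cite[Section 4]{JPS}. Non-standard splittings for a timelike $K$ are studied in \cite{Ha15,HJ}, and in this case a standard one exists iff the spacetime is distinguishing \cite{JS08}.

If $K$ is allowed to be spacelike, a spacetime with a temporal function $t$ such that $dt(K)=1$ is called SSTK, and its cones define a wind Riemannian structure. For these spacetimes, \cite[Th. 5.9]{CJSw} characterizes global hyperbolicity, and also when the slices of the \emph{given} $t$ are Cauchy (see \cite{JS17} for practical criteria). To our knowledge, it was not known whether global hyperbolicity allows one to \emph{choose} such a $t$. The earlier arguments do not apply. The one in \cite{CJS} needs every Cauchy hypersurface to be a section of the flow. The one in \cite{Ma1} uses the difference of the distances to and from a point, and both may be infinite under strong wind.

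As for other groups, M\"uller \cite{Mu} constructed Cauchy temporal functions invariant under a compact group. Garc\'ia-Heveling and Zeghib \cite{GZ} constructed ones with invariant differential for proper actions on spacetimes without observer horizons, whose Cauchy hypersurfaces are compact.

\subsection{The criterion}
Let a Lie group $G$ act on $M$ preserving a cone field, and let $\chi\colon G\to\R$ be a continuous homomorphism. A function $\tau$ is \emph{equivariant} if $\tau\circ\psi=\tau+\chi(\psi)$ for all $\psi\in G$. Our main result (Th. \ref{main}) says the following for proper actions.
\begin{itemize}
\item[(A1)] An equivariant Cauchy temporal function exists iff $M$ is globally hyperbolic and the set
\[
\{\psi\in G:\ \chi(\psi)\le T,\ \psi(A)\cap J^+(A)\neq\emptyset\}
\]
is compact for every compact $A\subset M$ and every $T\in\R$.
\item[(A2)] In this case it can be chosen so that $d\tau(v)\ge |v|_h$ on future causal vectors, for some complete $G$-invariant Riemannian metric $h$.
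\end{itemize}
For discrete $G$ and $\chi=0$, a finiteness condition of this kind appears in Harris' work on globally hyperbolic quotients \cite{Ha04}. For trivial $G$ the statement is a theorem of Bernard and Suhr \cite{BeSu}, which we use.

\subsection{Applications to spacetimes}
Let $K$ be a complete conformal Killing field with flow $\varphi_s$.
\begin{itemize}
\item[(B1)] The spacetime splits along $K$ with Cauchy slices iff it is globally hyperbolic and $\inf\{s:p\ll\varphi_s(q)\}>-\infty$ for all $p,q$ (Th. \ref{cauchysplit}). A parallel criterion characterizes SSTK spacetimes (Th. \ref{split}).
\item[(B2)] The second condition is automatic in the domain of outer communications of a timelike orbit, whatever its ergoregions (Cor. \ref{doc}). It is not automatic in general, even for a free and proper isometric flow with acausal orbits (Example \ref{counter}).
\end{itemize}
Spacelike slices transverse to $K$ were obtained in \cite{CW,CC} under hypotheses on the asymptotic ends and on the horizon. We need no such hypotheses and our slices are Cauchy; on the other hand, we do not control their asymptotics.

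\subsection{Applications to Finsler geometry}
The equivalence of \cite{CJS} holds for every field of compact convex sets of velocities, and so for all wind Finslerian structures (Th. \ref{wind}). It also holds with prescribed symmetries (Th. \ref{finsler}). As a consequence, we decide when a Randers metric with non-closed $1$-form has the same pregeodesics as a complete Randers metric (Cor. \ref{randers}). Compactness of the symmetrized balls is not necessary for this.

\subsection{Plan of work}
Sections \ref{s2} and \ref{s3} contain the Finslerian and causal background. The criterion is proved in Section \ref{s4}, and it is applied to spacetimes in Section \ref{s5} and to Finsler geometry in Section \ref{s6}. The Appendix collects some facts on invariant metrics. The causal simplicity part of \cite[Th. 4.3]{CJS} is not considered here.

\section{Finsler metrics and velocity fields}\label{s2}

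Manifolds are smooth, connected and second countable. An \emph{exhaustion} is a covering by compact sets $A_n$ with $A_n\subset\operatorname{int}A_{n+1}$.

\subsection{Finsler metrics}
A Finsler metric on $S$ will be a continuous function $F\colon TS\to[0,\infty)$, positive away from the zero section, and convex and positively homogeneous on each fiber. Its distance is denoted by $d$, and $d_s(x,y)=\frac12(d(x,y)+d(y,x))$ is the symmetrized distance. We call $F$ \emph{complete} if every curve of finite length has relatively compact image. For smooth strongly convex metrics, this is forward and backward geodesic completeness.

\subsection{Velocity fields}
A \emph{velocity field} is a subset $\B\subset TS$ with non-empty convex fibers, whose part over each compact subset of $S$ is compact. Examples are $\{F\le1\}$ and the region enclosed by a wind Finslerian structure \cite{CJSw}. The wind is \emph{strong} at $x$ if $0\notin\B_x$.

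A locally Lipschitz curve $x(t)$ is \emph{admissible} if $\dot x\in\B$ almost everywhere, and its \emph{duration} is the length of its interval of definition. We say that $\B$ is \emph{complete} if all admissible curves of finite duration have relatively compact image. A weaker property is:
\begin{itemize}
\item[(HB)] For every compact $A\subset S$ and $T>0$, the admissible curves with both endpoints in $A$ and duration at most $T$ lie in a common compact set.
\end{itemize}
If $f\in C^\infty(S)$ satisfies $df<1$ on $\B$, put
\[
\B^f=\Big\{\frac{v}{1-df(v)}:\ v\in\B\Big\}.
\]
This velocity field has the same admissible curves as $\B$, up to parametrization. The duration of a curve from $x$ to $y$ changes by $f(x)-f(y)$, so time-minimizing curves are preserved.

\begin{rem}\label{dictionary}
Let $\B=\{F\le1\}$. Then $df<1$ on $\B$ iff $F-df$ is a Finsler metric, and in this case $\B^f=\{F-df\le1\}$. Completeness of $\B$ is that of $F$. Moreover, (HB) is equivalent to the compactness of the symmetrized closed balls. Indeed, the curves in (HB) lie in a $d_s$-ball, and the closed $d_s$-ball of radius $r$ is covered by loops of length at most $2r+1$ at its center.
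\end{rem}

\section{Causality of cone fields}\label{s3}

\subsection{Cone fields and temporal functions}
A \emph{cone field} on $M$ is a closed subset $C\subset TM$ whose fibers are convex cones with $C_p\ne\{0\}$ and $C_p\cap(-C_p)=\{0\}$. The future causal vectors of a spacetime, together with the zero section, form one.

A locally Lipschitz curve is \emph{causal} if its velocity lies in $C$ almost everywhere. This defines the relation $p\le q$ and the sets $J^\pm(A)$. Locally uniform limits of equi-Lipschitz causal curves are causal (the limit curve lemma, see \cite{BeSu,Mi}). The cone field is \emph{globally hyperbolic} if all closed causal curves are constant and $J^+(A)\cap J^-(A')$ is compact for all compact $A,A'$. For spacetimes this is the usual notion.

A smooth function $\sigma$ is \emph{isotone} if $d\sigma\ge0$ on $C$, and \emph{temporal} if $d\sigma>0$ on the non-zero vectors of $C$. Since $C$ is closed, a function which is temporal at a point is temporal nearby. A temporal function is \emph{Cauchy} if it tends to $+\infty$ (resp. $-\infty$) along every causal curve without future (resp. past) endpoint. This is the case if $d\sigma\ge|\cdot|_h$ on $C$ for a complete Riemannian metric $h$.

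If a temporal function exists, $C$ is \emph{stably causal}. We then write $p\preceq q$ when $\theta(p)\le\theta(q)$ for all temporal functions $\theta$, and we denote the corresponding futures and pasts by $J_S^\pm$. This relation is closed, reflexive and transitive, and it contains $\le$. By \cite[Th. 1]{BeSu}, it is Seifert's relation. We will use the following consequence of \cite[Th. 1 and 3]{BeSu}; see also \cite{Mi}.

\begin{thm}[Bernard--Suhr]\label{BS}
A globally hyperbolic cone field is stably causal, and the relations $\le$ and $\preceq$ coincide on it.
\end{thm}

The next two lemmas are standard; the second is a smooth version of Nachbin's separation theorem \cite{Na}.

\begin{lemma}\label{slab}
If $\tau$ is a Cauchy temporal function, then $J^+(A)\cap\{\tau\le T\}$ and $J^-(A)\cap\{\tau\ge T\}$ are compact for all compact $A$ and $T\in\R$. In particular, $C$ is globally hyperbolic.
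\end{lemma}

\begin{proof}
Fix a complete Riemannian metric, and parametrize by arc length the causal curves which start in $A$ and stay in $\{\tau\le T\}$. If their lengths were unbounded, a sequence $\gamma_n$ of them would converge to a causal curve $\gamma\colon[0,\infty)\to\{\tau\le T\}$. As $\tau$ is Cauchy, $\gamma$ has a future endpoint. So it lies in the interior of a compact set, over which $d\tau\ge c|\cdot|$ on $C$ for some $c>0$. For any $\ell$, this set contains $\gamma_n([0,\ell])$ for large $n$. Hence $c\ell\le T-\min_A\tau$ for all $\ell$, which is absurd.

Thus the lengths are bounded, and the limit curve lemma gives the compactness of the first set. The second one is analogous, and $J^+(A)\cap J^-(A')$ is the intersection of one set of each type.
\end{proof}

\begin{lemma}\label{separation}
Let $C$ be stably causal, and let $A,Z$ be compact sets with $J_S^+(A)\cap Z=\emptyset$. There is an isotone function $\sigma\colon M\to[0,1]$ equal to $1$ on $A$ and to $0$ on $Z$.
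\end{lemma}

\begin{proof}
Given $a\in A$ and $z\in Z$, some temporal function is larger at $a$ than at $z$. Composing it with a non-decreasing cutoff, we get an isotone $\sigma_{az}\colon M\to[0,1]$ equal to $1$ near $a$ and to $0$ near $z$. A finite product $\sigma_a=\prod_i\sigma_{az_i}$ equals $1$ near $a$ and vanishes on $Z$. Take $\sigma=1-\prod_j(1-\sigma_{a_j})$ for finitely many suitable $a_j$.
\end{proof}

\subsection{The cone field of a velocity field}
A velocity field $\B$ on $S$ defines the cone field $C_\B=\{\lambda(\partial_t+v):\lambda\ge0,\ v\in\B\}$ on $\R\times S$. The projection $t$ is temporal, and the causal curves parametrized by $t$ are the graphs of the admissible curves. The following is the form which \cite[Th. 4.3(b), 4.4]{CJS} take in this setting.

\begin{prop}\label{translation}
{\rm(a)} $C_\B$ is globally hyperbolic iff $\B$ satisfies {\rm(HB)}.

{\rm(b)} The function $t-f$, with $f\in C^\infty(S)$, is temporal iff $df<1$ on $\B$. In this case, it is Cauchy iff $\B^f$ is complete.
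\end{prop}

\begin{proof}
(a) The curves in (HB) lift to $J^+(\{0\}\times A)\cap J^-([0,T]\times A)$, so global hyperbolicity implies (HB). Conversely, under (HB) the causal curves between two compact sets lie in a compact set. As $t$ is temporal, their lengths are bounded, and the limit curve lemma applies.

(b) The first claim is clear. In the coordinates $(t-f,x)$ the cone field is $C_{\B^f}$. Since admissible speeds are bounded over compact sets, an admissible curve of finite duration has relatively compact image iff it has both endpoints. This gives the second claim.
\end{proof}

\section{Temporal functions adapted to a group action}\label{s4}

Let $G$ be a second countable Lie group acting smoothly on $M$ and preserving the cone field $C$, and let $\chi\colon G\to\R$ be a continuous homomorphism. If $C$ is stably causal, consider for compact $A\subset M$ and $T\in\R$ the closed set
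\[
G_T(A)=\{\psi\in G:\ \chi(\psi)\le T,\ \psi(A)\cap J_S^+(A)\ne\emptyset\}
\]
and the condition
\begin{itemize}
\item[(P)] all the sets $G_T(A)$ are compact.
\end{itemize}
In the globally hyperbolic case, $J_S^+$ can be replaced by $J^+$ (Th. \ref{BS}). Condition (P) forces the action to be proper: if $\psi(A)$ meets $A$, then $\psi$ or $\psi^{-1}$ lies in $G_0(A)$.

\begin{thm}\label{main}
The following properties are equivalent:
\begin{itemize}
\item[(a)] $C$ is globally hyperbolic and {\rm(P)} holds.
\item[(b)] The action is proper, and there is an equivariant Cauchy temporal function.
\item[(c)] The action is proper, and there are a smooth equivariant function $\tau$ and a complete invariant Riemannian metric $h$ such that $d\tau(v)\ge|v|_h$ for all $v\in C$.
\end{itemize}
\end{thm}

\begin{rem}\label{properness}
Properness is automatic in (b) and (c) if $G=\R$ and $\chi$ is the identity. It is also automatic if $G$ is a closed group of conformal transformations of a spacetime $(M,g)$. Indeed, $G$ is then a closed group of isometries of the Riemannian metric $-g(\nabla\tau,\nabla\tau)\,g+2\,d\tau^2$.
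\end{rem}

The proof of (a) $\Rightarrow$ (c) has three parts. We first remove $\chi$ by adding one dimension, and recover equivariant functions from level sets; level sets in $M\times\R$ are used in a similar way in \cite{Mi}. Next we construct invariant functions, by averaging as in \cite{Mu} and summing as in \cite{BS05}. Since $G$ is not compact, the point is to find isotone functions whose average converges. Finally, a convex combination of equivariant functions produces the metric $h$.

\subsection{Reduction to invariant functions}
Until the end of Subsection \ref{s4.2}, $C$ is stably causal and (P) holds. Let $N=M\times\R$, with the cone field $\hat C=C\times[0,\infty)$ and the action
\[
\psi(p,s)=(\psi(p),\,s-\chi(\psi)).
\]
If $\theta$ is temporal on $M$, then $\theta+\lambda s$ is temporal on $N$ for all $\lambda>0$. Conversely, a temporal function on $N$ increases with $s$ and is temporal on each $M\times\{s\}$. Therefore $\hat C$ is stably causal, and
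\begin{equation}\label{product}
(p,s)\preceq(q,s')\iff p\preceq q\ \text{ and }\ s\le s'.
\end{equation}
It follows that, for every compact $L\subset N$,
\begin{equation}\label{P0}
G(L):=\{\psi\in G:\ \psi(L)\cap J_S^+(L)\neq\emptyset\}\quad\text{is compact.}
\end{equation}
Indeed, if $L\subset A\times[-a,a]$, then $G(L)$ is a closed subset of $G_{2a}(A)$. In particular, $G$ acts properly on $N$. Reversing the cones replaces $G(L)$ by $G(L)^{-1}$, so \eqref{P0} is time symmetric.

\begin{lemma}\label{level}
Let $\Theta$ be an invariant temporal function on $N$ such that $\Theta(p,\cdot)$ is onto $\R$ for every $p$. Then $\Theta(p,-t(p))=0$ defines an equivariant temporal function $t$ on $M$.
\end{lemma}

\begin{proof}
As $\partial_s\Theta>0$, the function $t$ is well defined and smooth. For non-zero $v\in C$ we have $dt(v)=d\Theta(v,0)/\partial_s\Theta>0$. Invariance gives $\Theta(\psi(p),-t(p)-\chi(\psi))=0$, which is the equivariance of $t$.
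\end{proof}

\subsection{Construction of invariant functions}\label{s4.2}
The key step is the following.

\begin{lemma}\label{bump}
Let $Y\subset N$ be compact, possibly empty, and let $z\notin J_S^-(GY)$. There is an invariant isotone function $\sigma\ge0$ on $N$ which vanishes on $Y$, and is positive and temporal at $z$. If instead $z\notin J_S^+(GY)$, the same holds with $\sigma\le0$ and $\sigma(z)<0$.
\end{lemma}

\begin{proof}
By time symmetry, it is enough to prove the first claim. Take an exhaustion $(L_n)_{n\ge0}$ of $N$ with $L_0=\{z\}$ and $Y\subset L_1$. By \eqref{P0}, there are relatively compact open sets $U_n\subset G$ containing $G(L_n)$. Put
\[
Z=GY\cup\bigcup_{n\ge1}(G\setminus U_n)L_n .
\]
Each piece is closed, since the action is proper. The piece $(G\setminus U_n)L_n$ misses $J_S^+(L_n)$, which contains $L_n$ and $J_S^+(z)$. Hence the union is locally finite, $Z$ is closed, and $Z\cap J_S^+(z)=\emptyset$. For $m\ge1$, the pieces with $n\ge m$ miss $J_S^+(L_m)$, and the others lie in $GL_m$. So
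\begin{equation}\label{futurecompact}
Z\cap J_S^+(L_m)\subset GL_m\cap J_S^+(L_m)\subset G(L_m)\,L_m ,
\end{equation}
and the last set is compact.

Write $Z$ as the union of the compact sets $Z_k=Z\cap(L_{k+1}\setminus\operatorname{int}L_k)$, $k\ge0$. Let $m(k)$ be the largest $m\in\{0,\dots,k\}$ with $Z_k\cap J_S^+(L_m)=\emptyset$. By \eqref{futurecompact}, $m(k)\to\infty$. Lemma \ref{separation} gives isotone functions $\sigma_k\colon N\to[0,1]$ equal to $1$ on $L_{m(k)}$ and to $0$ on $Z_k$. Choose a temporal function $\theta$ on $N$, and set
\[
\sigma_*=e^{\theta}\prod_{k\ge0}\sigma_k .
\]
On each compact set, all but finitely many factors equal $1$. Thus $\sigma_*$ is smooth, non-negative and isotone, and it vanishes on $Z$. As $\sigma_k(z)=1$ for all $k$, it is positive and temporal at $z$.

Finally, let $\mu$ be a right Haar measure on $G$, and define
\[
\sigma(y)=\int_G\sigma_*(\psi(y))\,d\mu(\psi).
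\]
For $y\in L_n$, $n\ge1$, the integrand vanishes outside $U_n$. So $\sigma$ is finite and smooth, and it can be differentiated under the integral sign. It is invariant, non-negative and isotone, and it vanishes on $Y$ because $GY\subset Z$. The contribution of the $\psi$ near the identity makes it positive and temporal at $z$.
\end{proof}

A first consequence does not need global hyperbolicity.

\begin{prop}\label{temporal}
If $C$ is stably causal and {\rm(P)} holds, then $M$ admits an equivariant temporal function.
\end{prop}

\begin{proof}
By Lemma \ref{bump} with $Y=\emptyset$, there are countably many invariant isotone functions such that, at each point of $N$, one of them is temporal. Add them with positive coefficients, so small that the series converges in $C^\infty$ on compact sets. The sum $\Theta_0$ is invariant and temporal.

Let $(A_j)$ be an exhaustion of $M$, and $Y_j=A_j\times[-j,j]$. Suppose that $a\ge j$ and that a point of $A_j\times\{a\}$ precedes a point of $\psi(Y_j)$. By \eqref{product}, $\chi(\psi)\le j-a$ and $\psi\in G_0(A_j)$. But $\chi$ is bounded on this compact set. Hence $A_j\times\{a_j\}$ misses $J_S^-(GY_j)$ for some large $a_j$.

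By Lemma \ref{bump} and compactness, there is an invariant isotone $\sigma_j^+\ge0$ which vanishes on $Y_j$ and is at least $1$ on $A_j\times\{a_j\}$, and so on $A_j\times[a_j,\infty)$. The sum $\Theta^+=\sum_j\sigma_j^+$ is locally finite, and $\Theta^+(p,s)\to+\infty$ as $s\to+\infty$. Dually, we obtain an invariant isotone $\Theta^-$ with $\Theta^-(p,s)\to-\infty$ as $s\to-\infty$. All these functions are non-decreasing in $s$, so Lemma \ref{level} applies to $\Theta_0+\Theta^++\Theta^-$.
\end{proof}

\begin{prop}\label{steep}
Assume in addition that $C$ is globally hyperbolic. For every invariant Riemannian metric $k$ on $N$, there is a smooth invariant function $\Theta$ with $d\Theta\ge|\cdot|_k$ on $\hat C$.
\end{prop}

\begin{proof}
For compact $L\subset N$, put $D(L)=J_S^+(GL)\cap J_S^-(GL)$. If $\psi_1(y_1)\preceq z\preceq\psi_2(y_2)$ with $y_1,y_2\in L$, then $\psi_1^{-1}\psi_2\in G(L)$ and
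\[
\psi_1^{-1}(z)\in J_S^+(L)\cap J_S^-\big(G(L)L\big).
\]
This set is compact by \eqref{product}, \eqref{P0} and Th. \ref{BS}. So $D(L)$ lies in the union of the $G$-translates of a compact set, and we can choose an exhaustion of $N$ with
\[
L_0=L_1=\emptyset,\qquad D(L_n)\subset G\operatorname{int}L_{n+1}.
\]
The sets $R_n=L_{n+2}\setminus G\operatorname{int}L_{n+1}$, $n\ge0$, are compact, and the sets $GR_n$ cover $N$.

Each point of $R_n$ lies outside $J_S^+(GL_n)$ or outside $J_S^-(GL_n)$. In either case, Lemma \ref{bump} gives an invariant isotone function which vanishes on $L_n$ and is temporal near the point. A large multiple $\Theta_n$ of a finite sum of these functions satisfies $d\Theta_n\ge|\cdot|_k$ on $\hat C$ over $R_n$, and therefore over $GR_n$. The sum $\Theta=\sum_n\Theta_n$ is locally finite and has the required properties.
\end{proof}

\subsection{Proof of the criterion}

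\begin{proof}[Proof of Th. \ref{main}]
(c) $\Rightarrow$ (b) is clear.

(b) $\Rightarrow$ (a). Let $\tau$ be the given function. By Lemma \ref{slab}, $C$ is globally hyperbolic. If $\psi\in G_T(A)$, then $\psi(A)$ meets the compact set $J^+(A)\cap\{\tau\le T+\max_A\tau\}$. By properness, $G_T(A)$ is compact.

(a) $\Rightarrow$ (c). The action on $M$ is proper. By Lemma \ref{appendix}(a), there are an invariant Riemannian metric $h_1$ and an \emph{exhausting} function $u$ on $M$. The latter means that $u\ge0$ is smooth and invariant, and that each of its sublevel sets lies in $GA$ for some compact $A$.

\emph{Step 1: a family of equivariant temporal functions.} Apply Prop. \ref{steep} to $k=h_1+du^2+ds^2$. Then $\partial_s\Theta\ge1$, and both $\Theta$ and $\Theta+u$ are temporal. By Lemma \ref{level}, the equations
\[
\Theta(p,-t(p))=0,\qquad \Theta(p,-t_c(p))+u(p)=c\qquad(c\in\R)
\]
define equivariant temporal functions $t$ and $t_c$ on $M$. Since $\Theta$ increases with $s$:
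\begin{itemize}
\item[(i)] $t_c\ge t$ on $\{u\ge c\}$;
\item[(ii)] given a compact $A$ and $r>0$, we have $t_c\le t-r$ on $A$ for all large $c$.
\end{itemize}
In (ii), it suffices that $c\ge\max_{p\in A}\big(\Theta(p,r-t(p))+u(p)\big)$.

\emph{Step 2: an exhausting function $w$ such that $t+w$ is isotone.} Let $(A_n)_{n\ge1}$ be an exhaustion of $M$. By (ii), choose $c_n$ with $t_{c_n}-t+2^n+1\le0$ on $A_n$. Let $\rho\colon\R\to\R$ be smooth, with $\rho=0$ on $(-\infty,0]$, $0\le\rho'\le1$ and $\rho(y)\ge y-1$. Define
\[
w=\sum_{n\ge1}2^{-n}\rho\big(t_{c_n}-t+2^n+1\big).
\]
The sum is locally finite, non-negative and invariant. By (i), its $n$-th term is at least $1$ on $\{u\ge c_n\}$. So $w\ge m$ on $\{u\ge\max_{n\le m}c_n\}$, and $w$ is exhausting. Moreover,
\[
d(t+w)=\Big(1-\sum_n\lambda_n\Big)dt+\sum_n\lambda_n\,dt_{c_n},\qquad 0\le\lambda_n\le2^{-n},
\]
where $\lambda_n=2^{-n}\rho'(t_{c_n}-t+2^n+1)$. Hence $t+w$ is isotone.

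\emph{Step 3: the function and the metric.} The function $\tau=t+w/2$ is equivariant. It is temporal, being the mean of $t$ and $t+w$. For $v\in C$,
\[
|dw(v)|\le d(t+w)(v)+dt(v)=2\,d\tau(v).
\]
By invariance and compactness, the ratio $d\tau(v)/|v|_{h_1}$ has a positive lower bound on the non-zero vectors of $C$ over each sublevel set of $u$. So there is a smooth positive function $\varepsilon$ on $\R$ such that $\varepsilon(u)|v|_{h_1}\le d\tau(v)$ on $C$. The invariant metric
\[
h=\tfrac12\,\varepsilon(u)^2h_1+\tfrac18\,dw^2
\]
then satisfies $|v|_h\le d\tau(v)$ on $C$. It is complete by Lemma \ref{appendix}(b).
\end{proof}

\section{The criterion applied to Killing fields}\label{s5}

Let $K$ be a complete conformal Killing field of a spacetime $(M,g)$, with flow $\varphi_s$. Nothing is assumed about its causal character. We take $G=\R$ and $\chi(s)=s$. Then $\tau$ is equivariant iff $d\tau(K)=1$, and (P) reads:
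\begin{equation}\label{Pflow}
\text{for each compact $A$, }\ \varphi_{-s}(A)\cap J_S^+(A)=\emptyset\ \text{ for all large $s$.}
\end{equation}

\subsection{Standard splittings}
A temporal function $t$ with $dt(K)=1$ identifies $M$ with $\R\times S$, where $S=t^{-1}(0)$ and $K=\partial_t$. The conformal metric $-g(\nabla t,\nabla t)\,g$ is invariant under the flow, and $dt$ is a unit covector for it. So this metric has the \emph{Zermelo form}
\begin{equation}\label{zermelo}
-dt^2+g_R(dx-W\,dt,\,dx-W\,dt),
\end{equation}
where $g_R$ is a Riemannian metric and $W$ is a vector field on $S$ (see \cite{CJSw,JS17}). Its cone field is $C_\B$ for $\B=\{v:|v-W|_{g_R}\le1\}$.

\begin{thm}\label{split}
There is a temporal function $t$ with $dt(K)=1$ iff $(M,g)$ is stably causal and \eqref{Pflow} holds.
\end{thm}

\begin{proof}
If $t$ exists and $p\preceq\varphi_{-s}(q)$ with $p,q\in A$, then $s\le\max_At-\min_At$. The converse is Prop. \ref{temporal}.
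\end{proof}

\begin{thm}\label{cauchysplit}
The following properties are equivalent:
\begin{itemize}
\item[(a)] $(M,g)$ is globally hyperbolic, and the set $\{s\in\R:p\ll\varphi_s(q)\}$ is bounded below for all $p,q\in M$.
\item[(b)] There is a Cauchy temporal function $t$ with $dt(K)=1$.
\item[(c)] $(M,g)$ is conformal to \eqref{zermelo}, with $t$ temporal and $K=\partial_t$, in such a way that $\{v:|v-W|_{g_R}\le1\}$ lies in the unit ball bundle of a complete Riemannian metric $h$ on $S$.
\end{itemize}
In {\rm(c)}, the metric $g_R$ is complete as well.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (c). A compact set $A$ is covered by finitely many sets $I^+(p_i)$, and also by finitely many sets $I^-(q_j)$. If $\varphi_s(A)$ meets $J^+(A)$, then $p_i\ll\varphi_s(q_j)$ for some $i,j$. Hence \eqref{Pflow} holds, and Th. \ref{main}(c) provides a function, which we call $t$, and a metric $\tilde h$ on $M$. Use $t$ to obtain \eqref{zermelo}, and let $h$ be the quotient metric of $\tilde h$ on $S$. It is complete by Lemma \ref{appendix}(c). For $v\in\B$,
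\[
|v|_h\le|\partial_t+v|_{\tilde h}\le dt(\partial_t+v)=1 .
\]

(c) $\Rightarrow$ (b). The velocity field $\B$ is complete, so Prop. \ref{translation}(b) applies with $f=0$.

(b) $\Rightarrow$ (a). Use Lemma \ref{slab}, and note that $p\ll\varphi_s(q)$ implies $s>t(p)-t(q)$.

Finally, if $|v|_{g_R}\le1$, then $W\pm v\in\B$, and so $|v|_h\le1$. Thus $g_R\ge h$.
\end{proof}

\subsection{Domains of outer communications}
Assume that $K$ is future-pointing and timelike at some point $o$. Then $\gamma(s)=\varphi_s(o)$ is a timelike curve, and
\[
\mathcal D=I^+(\gamma)\cap I^-(\gamma)
\]
is open, connected, causally convex and invariant. In particular, it is globally hyperbolic if $M$ is.

Any $o'$ near $o$ satisfies $\gamma(-1)\ll o'\ll\gamma(1)$, so its orbit has the same future and past as $\gamma$. Hence $\mathcal D$ does not change when $o$ moves in a connected region where $K$ is timelike. If this region is an asymptotic end, $\mathcal D$ is its domain of outer communications. If $K$ is timelike everywhere, $\mathcal D=M$.

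\begin{cor}\label{doc}
If $\mathcal D$ is stably causal, it admits a temporal function $t$ with $dt(K)=1$. If $\mathcal D$ is globally hyperbolic, it satisfies all the properties in Th. \ref{cauchysplit}. In both cases, $t$ can be chosen invariant under any given compact Lie group $H$ of time-orientation preserving conformal transformations of $\mathcal D$ which commute with the flow.
\end{cor}

\begin{proof}
We work in the spacetime $\mathcal D$. A compact set $A$ lies in $I^+(\gamma(-a))\cap I^-(\gamma(a))$ for some $a>0$. If $p\preceq\varphi_{-s}(q)$ with $p,q\in A$, then $\gamma(-a)\preceq\gamma(a-s)$. Temporal functions increase strictly along $\gamma$, so $s\le2a$. This proves \eqref{Pflow}. Applying it to $HA$, we also get (P) for $G=\R\times H$ and $\chi(s,\cdot)=s$. Now use Prop. \ref{temporal} and Th. \ref{main}.
\end{proof}

Property (c) of Th. \ref{cauchysplit} is useful even for a timelike $K$. By \cite[Th. 1.1]{CFS}, a globally hyperbolic spacetime with a complete timelike Killing field and a complete spacelike Cauchy hypersurface is geodesically connected. The last hypothesis can now be dispensed with when $K$ has norm bounded below.

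\begin{cor}
A globally hyperbolic spacetime with a complete Killing field $K$ such that $g(K,K)\le-c<0$ has a complete spacelike Cauchy hypersurface. In particular, it is geodesically connected.
\end{cor}

\begin{proof}
We may assume that $K$ is future-pointing. Cor. \ref{doc} gives a splitting as in Th. \ref{cauchysplit}(c). Write $g=\beta(-dt^2+2\omega\,dt+g_0)$, with $\beta\ge c$. Then $\B=\{F\le1\}$ for the Fermat metric $F=\sqrt{g_0+\omega^2}+\omega$, and so $F\ge|\cdot|_h$. The metric induced on the slices is complete, because
\[
\beta\,g_0(v,v)=\beta\,F(v)F(-v)\ge c\,|v|_h^2 .\qedhere
\]
\end{proof}

The Rindler wedge in dimension two has no complete spacelike Cauchy hypersurface, so the bound on $g(K,K)$ cannot be omitted.

\subsection{Sharpness of the condition}
One might hope that global hyperbolicity suffices in Th. \ref{cauchysplit} once the flow is free and proper and no orbit meets its own future. This is false.

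\begin{exe}\label{counter}
On $M=(-1,1)\times(-2,2)\times\R$, with coordinates $(t,z,y)$, let
\[
g=-dt^2+dz^2+(dy+a(z)\,dt)^2,\qquad a(z)=\frac1{2-z}-\frac1{2+z}.
\]
The field $K=\partial_y$ is a complete unit Killing field, and its flow is free and proper. Its orbits are acausal, because $t$ is temporal. The isometry $(t,z,y)\mapsto(t,-z,-y)$ maps $K$ to $-K$.

Let us check that $M$ is globally hyperbolic. A causal curve parametrized by $t$ satisfies $|\dot z|\le1$ and $|\dot y+a(z)|\le1$. So either $z>-1$ or $z<1$ along all of it, and by symmetry we assume the former. Then $\dot y\le2-1/(2-z)$, whence
\[
\int\frac{dt}{2-z}\le4+|\Delta y| ,
\]
where $\Delta y$ is the increment of $y$ between the endpoints. This bounds the total variations of $\log(2-z)$ and of $y$ in terms of the endpoints. Hence all the sets $J^+(p)\cap J^-(q)$ are relatively compact. As $M$ is stably causal, it is globally hyperbolic \cite[Lemma 4.29]{BEE}.

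Now consider the causal curves on $[-\frac12,\frac12]$ with $z(t)=2-\max(\epsilon,|t|)$ and $\dot y=-a(z)$. For small $\epsilon>0$, they join $p=(-\frac12,\frac32,0)$ to $\varphi_{s_\epsilon}(q)$, where $q=(\frac12,\frac32,0)$ and $s_\epsilon\to-\infty$ as $\epsilon\to0$. So \eqref{Pflow} fails for $K$, and by symmetry for $-K$. No temporal function $\tau$, Cauchy or not, satisfies $d\tau(K)=\pm1$.
\end{exe}

\section{Causality applied to wind and Finsler metrics}\label{s6}

\subsection{Completeness under arbitrary wind}
The following extends \cite[Th. 5.10]{CJS} and \cite[Th. 1]{Ma1}.

\begin{thm}\label{wind}
For any velocity field $\B$ on $S$, the following properties are equivalent:
\begin{itemize}
\item[(a)] $\B$ satisfies {\rm(HB)}.
\item[(b)] There is $f\in C^\infty(S)$, with $df<1$ on $\B$, such that $\B^f$ is complete.
\item[(c)] There is $f\in C^\infty(S)$, with $df<1$ on $\B$, such that $\B^f$ lies in the unit ball bundle of a complete Riemannian metric.
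\end{itemize}
\end{thm}

\begin{proof}
(c) $\Rightarrow$ (b) is clear, and (b) $\Rightarrow$ (a) follows from Prop. \ref{translation} and Lemma \ref{slab}.

Assume (a). Then $C_\B$ is globally hyperbolic. The translations of $\R\times S$ satisfy (P), because $t$ is an equivariant temporal function. Th. \ref{main}(c) gives an equivariant function, necessarily of the form $t-f$, and a metric $\tilde h$. The quotient metric $h$ on $S$ is complete, and for $v\in\B$,
\[
|v|_h\le|\partial_t+v|_{\tilde h}\le1-df(v).
\]
The middle term is positive, so $df<1$ on $\B$, and (c) follows.
\end{proof}

\begin{rem}
(1) Let $\B$ come from a wind Riemannian structure. Then so does $\B^f$. Both are obtained from the same spacetime, so they have the same geodesics up to parametrization. By Prop. \ref{translation} and \cite[Th. 5.9]{CJSw}, (HB) is the compactness of the intersections of forward and backward c-balls, and completeness is geodesic completeness. So the theorem of \cite{CJS} holds with no restriction on the wind.

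(2) For a Finsler metric, (c) says that $F-df$ dominates a complete Riemannian metric. This is not stated in \cite{CJS,Ma1}, although in that case it could also be obtained by refining the argument of \cite{Ma1}.
\end{rem}

\subsection{Completeness with symmetries}

\begin{thm}\label{finsler}
Let a Lie group $\Gamma$ act properly on $(S,F)$ by isometries. Let $c\colon\Gamma\to\R$ be a continuous homomorphism, and $x_0\in S$. The following properties are equivalent:
\begin{itemize}
\item[(a)] The symmetrized closed balls are compact, and so is the set
\[
\Gamma_T=\{\alpha\in\Gamma:\ d(x_0,\alpha x_0)-c(\alpha)\le T\}
\]
for every $T\in\R$.
\item[(b)] There is $f\in C^\infty(S)$, with $f\circ\alpha=f+c(\alpha)$ for all $\alpha\in\Gamma$, such that $F-df$ is a complete Finsler metric.
\end{itemize}
In this case, $f$ can be chosen so that $F-df$ dominates a complete $\Gamma$-invariant Riemannian metric.
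\end{thm}

\begin{proof}
Let $\B=\{F\le1\}$, and let $G=\R\times\Gamma$ act on $\R\times S$ by $(s,\alpha)(t,x)=(t+s,\alpha x)$. Put $\chi(s,\alpha)=s-c(\alpha)$. The equivariant functions are the $t-f$ with $f\circ\alpha=f+c(\alpha)$. By Rem. \ref{dictionary}, Prop. \ref{translation} and Th. \ref{main}, it is enough to show that, when $C_\B$ is globally hyperbolic, (P) is equivalent to the compactness of all the $\Gamma_T$. The last assertion then follows as in Th. \ref{wind}.

If $\alpha\in\Gamma_T$, then $(d(x_0,\alpha x_0)+1,\alpha)\in G_{T+1}(\{(0,x_0)\})$. So (P) implies that the closed set $\Gamma_T$ is compact.

Conversely, given a compact $A\subset\R\times S$, let $a$ bound $|t|$, $d(x_0,x)$ and $d(x,x_0)$ on it. Since $(t,x)\le(t',x')$ implies $t'-t\ge d(x,x')$, every $(s,\alpha)\in G_T(A)$ satisfies
\[
d(x_0,\alpha x_0)-4a\le s\le T+c(\alpha).
\]
Hence $\alpha\in\Gamma_{T+4a}$ and $s$ is bounded, which gives (P).
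\end{proof}

\subsection{Randers metrics with the same pregeodesics}
Let $R=\sqrt h+\omega$ be a smooth Randers metric with $d\omega\not\equiv0$. By \cite[Th. 1]{Ma2} (see also \cite{BM}), the Randers metrics with the same oriented pregeodesics as $R$ are those of the form $\kappa(R-\eta)$, with $\kappa>0$ constant and $\eta$ a closed $1$-form. For $\alpha\in\pi_1(S,x_0)$, let $\ell(\alpha)$ be the infimum of the $R$-lengths of the loops in $\alpha$. Related criteria for stationary spacetimes appear in \cite{Ha15,HJ}.

\begin{cor}\label{randers}
Such a metric $R$ has the same oriented pregeodesics as some complete Randers metric iff the following two conditions hold:
\begin{itemize}
\item[(a)] The lift of $R$ to the universal covering has compact symmetrized closed balls.
\item[(b)] There is a homomorphism $c\colon\pi_1(S,x_0)\to\R$ such that, for each $T$, only finitely many $\alpha$ satisfy $\ell(\alpha)-c(\alpha)\le T$.
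\end{itemize}
\end{cor}

\begin{proof}
The closed forms on $S$ with period homomorphism $c$ are those which lift to $df$ with $f\circ\alpha=f+c(\alpha)$. A metric is complete iff its lift is, and $\ell(\alpha)=d(\tilde x_0,\alpha\tilde x_0)$ for a lift $\tilde x_0$ of $x_0$. Apply Th. \ref{finsler} to the group of deck transformations.
\end{proof}

\begin{exe}
On $S^1\times\R$, let $R=\sqrt{d\vartheta^2+dy^2}-a(y)\,d\vartheta$, where $a=\sqrt{1-b^2}$ and $b(y)=e^{-y^2}/2$. The spirals with $\dot\vartheta=a/b$ and $\dot y=\pm1$ have $R$-speed $b$, which is integrable. The circles $y=\text{const}$, run positively, have length less than $2\pi$. So $d$ is bounded, the large symmetrized balls are not compact, and no $R-df$ is complete. Nevertheless, $R+d\vartheta$ is a complete Randers metric, because $0<1-a<1/2$.
\end{exe}

\section{Appendix: invariant metrics for proper actions}

Recall that a smooth invariant function $u\ge0$ is exhausting if each of its sublevel sets lies in $GA$ for some compact $A$.

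\begin{lemma}\label{appendix}
Let $G$ act smoothly and properly on $M$.
\begin{itemize}
\item[(a)] There exist an invariant Riemannian metric and an exhausting function.
\item[(b)] An invariant Riemannian metric $h$ is complete if $|dw|_h$ is bounded for some exhausting function $w$.
\item[(c)] If $\tilde h$ is a complete metric on $\R\times S$ which is invariant under translations, then the quotient metric $|v|_h=\min_\lambda|\lambda\partial_t+v|_{\tilde h}$ on $S$ is complete.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For the metric, see \cite{Pa}. Let $(A_n)$ be an exhaustion, and let $b_n\ge0$ be smooth, compactly supported and positive on $A_n$. By properness, the average of $b_n$ over $G$ is a smooth invariant function. Composing it with a cutoff, we get an invariant $u_n\colon M\to[0,1]$ equal to $0$ on $A_n$ and to $1$ outside $G\operatorname{supp}b_n$. Take $u=\sum_nu_n$.

(b) The function $w$ is bounded on any Cauchy sequence, so the sequence lies in $GA$ with $A$ compact. For some $\delta>0$, the closed $\delta$-balls centered in $A$ are compact, and by invariance so are those centered in $GA$. Hence the sequence converges.

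(c) Curves in $S$ have horizontal lifts of the same length. So every $h$-ball lies in the projection of an $\tilde h$-ball, which is relatively compact.
\end{proof}

\end{document}
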